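# Multicut in weighted trees and chordal graphs below factor two

Claude

*Autonomous unpublished manuscript*

## Abstract

Fukunaga stated a 2-approximation for prize-collecting multicut in edge- and node-weighted trees. We give a randomized polynomial-time algorithm with ratio $2-\Omega(1/\log^{3/2}k)$, where $k$ is the number of demand pairs. This also improves the factor 2 of Garg, Vazirani and Yannakakis for ordinary edge-weighted multicut in trees. Our algorithm allows weights on arbitrary subtrees. It therefore achieves the same ratio for weighted vertex multicut in chordal graphs, where the best previous ratio was 4.

## 1. Introduction

In *prize-collecting multicut in edge- and node-weighted trees*, we are given a tree with nonnegative edge and node weights, and demand pairs $\{s_i,t_i\}$ with penalties $\pi_i\in[0,\infty]$, for $i=1,\dots,k$. We choose an edge set $F$. We pay for the edges of $F$, for every node incident with $F$, and for every pair that $F$ does not separate. Theorem 2 of Fukunaga [6] states that this problem has a 2-approximation. We improve both the ratio and the scope of that theorem.

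### Previous results

| Problem | Best previous ratio |
|---|---|
| Multicut in edge-weighted trees | 2, Garg, Vazirani and Yannakakis [7] |
| The same with penalties | 2, Levin and Segev [13] |
| The same with penalties and node weights | 2, Fukunaga [6] |
| Weighted vertex multicut in forests | 2, Blažej et al. [5] |
| Weighted vertex multicut in chordal graphs | 4, Blažej et al. [5], improving 32 from [1] |

See [4] for a recent account of multicut in trees.

Multicut in a star is vertex cover. Hence no constant ratio below 2 is achievable under the Unique Games Conjecture [12], and a recent preprint [14] announces that achieving one is NP-hard. For vertex cover itself, the best known ratio is Karakostas's $2-\Theta(1/\sqrt{\log n})$ [11]. To our knowledge, no ratio of the form $2-1/\operatorname{polylog}$ was known for multicut in general trees, even with edge weights alone.

### New results

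An instance of **Subtree Multicut** consists of:

- a tree $T=(V,E)$;
- a family $\mathcal S$ of nonempty connected vertex sets, with rational weights $w_S\ge0$;
- a nonempty set of demand pairs $\{s,t\}$ with $s\ne t$.

A solution is a partition of $V$ into connected parts, none of which contains a demand pair. A set $S\in\mathcal S$ is *split* if it is not contained in one part. The goal is to minimize the total weight of the split sets. A *terminal* is a vertex of a demand pair, and $K\ge2$ denotes the number of terminals. Logarithms are to base 2.

**Theorem 1.** There is an absolute constant $c>0$ and a randomized polynomial-time algorithm for Subtree Multicut that always returns a feasible solution and, with high probability, returns one of cost at most
$$\Bigl(2-\frac{c}{\log^{3/2}K}\Bigr)\mathrm{OPT}.$$
On trees of bounded height the ratio is $2-\Omega(1/\sqrt{\log K})$.

The second bound matches the best known bound for vertex cover, which is a problem on trees of height one.

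**Corollary 2.** Every problem in the table has a randomized polynomial-time approximation algorithm with ratio $2-c/\log^{3/2}(2k)$, where $k$ is the number of demand pairs.

### Outline of the proof

The factor 2 in trees can be obtained by rooting the tree and rounding at the threshold $1/2$, as in [5, 9, 13]. We start from a semidefinite relaxation and average two modifications of this rounding.

The first rule perturbs the threshold at random. As in Karakostas's algorithm, the room for the perturbation comes from the geometry of Arora, Rao and Vazirani [3]. We perturb less often as we descend through a heavy-path decomposition [15]. This covers each vertex $v$ to the extent $\frac12+\Gamma(v)$, for an explicit $\Gamma(v)\ge0$.

The second rule shifts the threshold so as to cover $v$ to the extent $\frac12-\Gamma(v)+\varepsilon$. It is feasible because $\Gamma$ is large wherever the extra $\varepsilon$ could violate a demand.

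Together the rules cover every vertex exactly $1+\varepsilon$ times. This yields the ratio $2/(1+\varepsilon)$.

Apart from the ellipsoid method, the proof of Theorem 1 uses one external result. A metric $d$ has *negative type* if $\sqrt d$ embeds isometrically in Euclidean space.

**Theorem A** (Arora, Lee and Naor [2, Theorem 3.1]). There are absolute constants $c_0,\beta\in(0,1)$ with the following property. For every metric $d$ of negative type on $m\ge2$ points, there is a random nonempty set $Z$ of points such that
$$\Pr\bigl[x\in Z\text{ and }d(y,Z)\ge c_0/\sqrt{\log m}\bigr]\ge\beta
\qquad\text{whenever }d(x,y)\ge1 .$$

The construction in [2] builds on [3] and on work of Lee and of Chawla, Gupta and Räcke. It consists of random projections and $O(\log m)$ rounds of reweighting, and runs in randomized polynomial time. After halving $\beta$, we may take $Z$ to be uniform on an explicit polynomial-size list: sample the list and check the inequality for every pair.

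## 2. The relaxation

Root $T$. Write $r\preceq v$ if $r$ is an ancestor of $v$, allowing $r=v$. Let $T_r$ be the subtree of descendants of $r$. For a nonempty connected set $A$, let $\operatorname{top}(A)$ be its vertex nearest the root.

### Levels and parameters

At each non-leaf vertex, choose a child whose subtree has the most terminals, and call it *heavy*. The edge to a child $v$ is *light* if $v$ is not heavy and $T_v$ contains a terminal. The *level* $\ell(v)$ is the number of light edges between the root and $v$. Put $L=1+\max_v\ell(v)$.

Descending a light edge at least halves the number of terminals in the current subtree and leaves at least one. So $L\le1+\log K$. Also, $L$ is at most one more than the height of $T$. Set
$$\delta=\frac{c_0}{2\sqrt{\log(2K)}},\qquad
\eta=\frac{\beta^2\delta}{256},\qquad
\varepsilon=\frac{\eta}{32L}.$$
We will obtain the ratio $2-\varepsilon/2$. Since $\varepsilon=\Omega\bigl(1/(L\sqrt{\log K})\bigr)$, this gives both bounds in Theorem 1.

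### Variables and constraints

An *object* is an element of the disjoint union of $V$ and $\mathcal S$. We regard a vertex as a singleton set when convenient. Let $\mathcal A_r$ be the set of objects contained in $T_r$. We draw the following *arcs* between objects:

- $v\to v'$ when $v'$ is the parent of the vertex $v$;
- $S\to v$ when $S\in\mathcal S$ and $v\in S$.

For $r\in V$ and $A\in\mathcal A_r$, the variable $q_r(A)$ is meant to indicate that $A$ lies in a part with top $r$. Write
$$P_r(A)=\sum_{r'\preceq r}q_{r'}(A).$$
This is meant to indicate that $A$ lies in the part containing $r$.

For each $r$ there is also a symmetric matrix variable $M_r$, indexed by $\mathcal A_r$, with unit diagonal. Let $X_r$ be the set of formal symbols $A$ and $-A$ for $A\in\mathcal A_r$. Extend $M_r$ to $X_r$ by $M_r(-x,y)=M_r(x,-y)=-M_r(x,y)$, and put
$$D_r(x,y)=\tfrac12\bigl(1-M_r(x,y)\bigr).$$
Thus $D_r(x,x)=0$, $D_r(x,-x)=1$ and $D_r(-x,-y)=D_r(x,y)$.

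We impose the following linear constraints for every $r$:

- **(R1)** $q_r\ge0$ and $P_r(r)=1$.
- **(R2)** $q_r(A)\le q_r(B)$ for every arc $A\to B$ within $\mathcal A_r$.
- **(R3)** $D_r$ satisfies all triangle inequalities on $X_r$.
- **(R4)** $D_r(A,B)\le P_r(B)-P_r(A)$ for every arc $A\to B$ within $\mathcal A_r$.
- **(R5)** $D_r(s,-t)\le1-P_r(s)-P_r(t)$ for every demand $\{s,t\}$ within $T_r$.

These constraints imply that all values of $q_r$, $P_r$ and $D_r$ lie in $[0,1]$.

A *fractional solution* satisfies (R1)–(R5) and has $M_r+\delta I$ positive semidefinite for every $r$. The tolerance $\delta$ lets us work with exact rational numbers. The value of a fractional solution is
$$\mathrm{val}=\sum_{S\in\mathcal S}w_Sx_S,\qquad\text{where } x_S=1-P_{\operatorname{top}(S)}(S).$$

We can detect and solve the case $\mathrm{OPT}=0$ by cutting every edge that lies in no set of positive weight. So assume $\mathrm{OPT}>0$.

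**Lemma 3.** A rational fractional solution with $\mathrm{val}\le(1+\varepsilon/4)\mathrm{OPT}$ can be computed in polynomial time.

*Proof.* Take an optimal partition and give $q$ its intended values. Put $M_r(A,B)=(2P_r(A)-1)(2P_r(B)-1)$. Then $M_r$ is positive semidefinite, $D_r$ is a cut metric, and (R1)–(R3) hold. Constraints (R4) and (R5) hold with equality, because $P_r(A)\le P_r(B)$ on arcs and $P_r(s)+P_r(t)\le1$ on demands. The value is $\mathrm{OPT}$.

Now minimize the convex function
$$\mathrm{val}+\frac{2\sum_Sw_S}{\delta}\sum_r\max\{0,-\lambda_{\min}(M_r)\}$$
over the rational polytope (R1)–(R5). The minimum is at most $\mathrm{OPT}$, and $\mathrm{OPT}$ is at least the smallest positive weight. The ellipsoid method [10] therefore finds, in polynomial time, a point of the polytope at which the function is at most $(1+\varepsilon/4)\mathrm{OPT}\le2\sum_Sw_S$. Since $\mathrm{val}\ge0$, this point has $\lambda_{\min}(M_r)\ge-\delta$ for all $r$. ∎

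Fix this fractional solution from now on.

## 3. Perturbations with uniform marginals

Call a vector $p\in\mathbb R^{\mathcal A_r}$ *admissible for $r$* if

- $p(A)\le p(B)$ for all arcs $A\to B$ within $\mathcal A_r$, and
- $p(s)+p(t)\le1$ for all demands $\{s,t\}$ within $T_r$.

The admissible vectors form a convex set. It contains $P_r$ by (R4) and (R5).

We need a random perturbation of $P_r$ that always preserves admissibility and whose coordinates all have exactly the same distribution.

**Lemma 4.** For each $r$ there is a random vector $\varphi_r\in\mathbb R^{\mathcal A_r}$ such that $P_r+2\varphi_r$ is always admissible for $r$, and each $\varphi_r(A)$ is uniform on $[-\eta,\eta]$.

*Proof.* If $T_r$ contains no terminal, use the same uniform random number in every coordinate. Otherwise write $D=D_r$, and let $X^0\subseteq X_r$ consist of the symbols $\pm s$ for the terminals $s$ in $T_r$. Then $2\le|X^0|\le2K$.

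Call $f:X_r\to\mathbb R$ *good* if it is 1-Lipschitz with respect to $D$ and $f(-x)=-f(x)$ for all $x\in X^0$. If $f$ is good, then $P_r+f$ is admissible. Indeed, on arcs and on demands respectively,
$$f(A)-f(B)\le D(A,B)\le P_r(B)-P_r(A),$$
$$f(s)+f(t)=f(s)-f(-t)\le D(s,-t)\le1-P_r(s)-P_r(t).$$
We construct a random good function with uniform marginals in three steps.

*Step 1: a good function that is often large.* The matrix $(M_r+\delta I)/(1+\delta)$ is positive semidefinite with unit diagonal. Its associated distance $D'$ is a convex combination of $D$ and the metric associated with $I$. So $D'$ is a metric of negative type, with $D'(x,-x)=1$ and $|D'-D|\le\delta$.

Apply Theorem A to $(X^0,D')$. It gives a random $Z\subseteq X^0$ with
$$\Pr[x\in Z\text{ and }D(-x,Z)\ge\delta]\ge\beta\qquad\text{for all }x\in X^0.$$
Let $f$ be one of the two functions
$$x\mapsto\tfrac12\bigl(D(-x,Z)-D(x,Z)\bigr),\qquad x\mapsto D(x,X^0),$$
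each chosen with probability $1/2$. Both are good and have absolute value at most 1.

At any given point of $X^0$, the first function is at least $\delta/2$ with probability at least $\beta$. So if $D(x,X^0)\le\delta/4$, it is at least $\delta/4$ at $x$ with probability at least $\beta$. At every other $x$, the second function exceeds $\delta/4$. With $\gamma=\beta/2$, we conclude that
$$\Pr[f(x)\ge\delta/4]\ge\gamma\qquad\text{for every }x\in X_r.$$

*Step 2: bounded densities.* Let $f_0,f_1,\dots$ be copies of $f$, and let $\sigma_0,\sigma_1,\dots$ be uniform on $[-1,1]$, all independent. Put $\alpha=1-\gamma/2$ and
$$g=(1-\alpha)\sum_{i\ge0}\alpha^i\sigma_if_i .$$
Then $g$ is good, and each $g(x)$ has a symmetric distribution.

Fix $x$, and let $i^*$ be the first index with $f_{i^*}(x)\ge\delta/4$. Then $\Pr[i^*\ge i]\le(1-\gamma)^i$. Condition on all the $f_i$ and on all $\sigma_i$ with $i\ne i^*$. Then $g(x)$ is uniform on an interval of length at least $(1-\alpha)\alpha^{i^*}\delta/2$. Hence $g(x)$ has a density bounded by
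$$\frac{2}{(1-\alpha)\delta}\sum_{i\ge0}\Bigl(\frac{1-\gamma}{\alpha}\Bigr)^i
\le\frac{8}{\gamma^2\delta}=:H.$$
Note that $8H\eta=1$.

*Step 3: uniform marginals.* Let $F_x$ be the distribution function of $g(x)$. It is $H$-Lipschitz, so
$$h(x)=2F_x(g(x))-1$$
is uniform on $[-1,1]$.

We always have $|g(x)-g(y)|\le D(x,y)$. It follows that $|F_x(z)-F_y(z)|\le H\,D(x,y)$ for all $z$. Therefore
$$|h(x)-h(y)|\le2|F_x(g(x))-F_x(g(y))|+2|F_x(g(y))-F_y(g(y))|\le4H\,D(x,y).$$

For $x\in X^0$ we have $g(-x)=-g(x)$. By symmetry, $F_{-x}=F_x$ and $F_x(-z)=1-F_x(z)$. So $h(-x)=-h(x)$.

Thus $2\eta h$ is good. Take $\varphi_r$ to be the restriction of $\eta h$ to $\mathcal A_r$. ∎

Write $r^-$ for the parent of $r$. If $r$ is the root, put $P_{r^-}=0$, and let all coordinates of $\varphi_{r^-}$ equal a single uniform number in $[-\eta,\eta]$. For every $r$, both $P_{r^-}$ and $P_{r^-}+2\varphi_{r^-}$, restricted to $\mathcal A_r$, are admissible for $r$. At the root this uses $4\eta\le1$.

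## 4. The two rounding rules

### Definitions

Write $z_+=\max\{z,0\}$. For $r\in V$, $\theta\in[0,1]$ and $A\in\mathcal A_r$, define
$$u_{r,\theta}(A)=P_{r^-}(A)+\theta q_r(A)-\tfrac12 .$$
For an object $A$ and $j\in\{0,\dots,L-1\}$, define
$$b_j(A)=\sum_{\substack{r\preceq\operatorname{top}(A)\\ \ell(r)\le j}}q_r(A)-\tfrac12 .$$
Finally, put
$$W(z)=\frac{(\eta-|z|)_+^2}{4\eta},\qquad
\Gamma(A)=\frac1L\sum_{j=0}^{L-1}W(b_j(A)).$$

The function $W$ is 1-Lipschitz, takes values in $[0,\eta/4]$, and is nonincreasing on $[0,\infty)$. If $U$ is uniform on $[-\eta,\eta]$, then
$$\Pr[z+U>0]=\mathbf 1[z>0]+W'(z)\qquad(z\ne0).\tag{1}$$
Since $W(z)\ge\eta/16$ for $|z|\le\eta/2$, we also have
$$|b_j(A)|\le\varepsilon\text{ for some }j\quad\Longrightarrow\quad\Gamma(A)\ge2\varepsilon.\tag{2}$$

Fix $r$. Choose $\theta$ and $\xi$ uniformly in $[0,1]$, and abbreviate $u=u_{r,\theta}$. Each of the following rules decides which objects of $\mathcal A_r$ *pass*. All random draws are independent.

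**Rule 1.** Choose $J$ uniformly in $\{0,\dots,L-1\}$. If $J<\ell(r)$, set $\varphi=0$. Otherwise let $\varphi$ be a sample of $\varphi_r$ when $\theta\ge\frac12$, and a sample of $\varphi_{r^-}$ when $\theta<\frac12$. An object $A$ passes if
$$u(A)+\varphi(A)>0.$$

**Rule 2.** An object $A$ passes if
$$u(A)>\Gamma(A)-\varepsilon.$$

For $i\in\{1,2\}$, let
$$Y_r^i=\{A\in\mathcal A_r:\ A\text{ passes Rule }i\text{ and }q_r(A)>\xi\},\qquad C_r^i=Y_r^i\cap V.$$

### Feasibility

**Lemma 5.** Fix $r$ and $\theta$, and let $A,B\in\mathcal A_r$.

- (a) If $j\ge\ell(r)$, then $u(A)\le b_j(A)$.
- (b) If $A\to B$, then $u(A)\le u(B)$, and $b_j(A)\le b_j(B)$ for every $j$.
- (c) If $A\to B$ and $j<\ell(r)$, then $b_j(B)-b_j(A)\le u(B)-u(A)$.
- (d) The vertices of any demand within $T_r$ can be named $s,t$ so that $b_{\ell(r)}(s)+u(t)\le0$.

*Proof.* Levels are nondecreasing along paths from the root.

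(a) The sum defining $b_j(A)$ includes every $r'\preceq r$.

(b) The inequality for $u$ follows termwise from (R2). Now consider $b_j$.

If $A\in\mathcal S$, every index in the sum for $A$ also occurs in the sum for $B$, and we apply (R2).

Otherwise $A$ is a vertex with parent $B$. If $\ell(B)\le j$, then $b_j(B)=\frac12\ge b_j(A)$ by (R1). If $\ell(B)>j$, the two sums have the same indices, and we again apply (R2).

(c) The sums for $b_j(A)$ and $b_j(B)$ both run over the proper ancestors of $r$ of level at most $j$. So $b_j(B)-b_j(A)$ is a sum of some of the nonnegative terms that make up $u(B)-u(A)$.

(d) Let $a$ be the lowest common ancestor of the pair, so $r\preceq a$. At least one of the two paths from $a$ to the pair is empty or starts with a light edge. Let $s$ be the end of such a path, and let $t$ be the other vertex of the pair.

Every vertex strictly below $a$ on the path to $s$ has level greater than $\ell(r)$. Hence $b_{\ell(r)}(s)\le P_a(s)-\frac12$. Also $u(t)\le P_a(t)-\frac12$. The claim follows from $P_a(s)+P_a(t)\le1$. ∎

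**Lemma 6.** For $i\in\{1,2\}$, the set $C_r^i$ is either empty or a connected set with top $r$. It contains no demand pair, and it contains every $S\in Y_r^i\cap\mathcal S$ as a subset.

*Proof.* It suffices to prove the following two statements for each rule.

1. If $A$ passes and $A\to B$ within $\mathcal A_r$, then $B$ passes.
2. The two vertices of a demand never both pass.

Indeed, statement 1 and (R2) show that $Y_r^i$ is closed under arcs within $\mathcal A_r$. This gives the claims about connectivity and about $\mathcal S$.

*Rule 1.* Consider the vector
$$p=u+\tfrac12+\varphi=(1-\theta)P_{r^-}+\theta P_r+\varphi.$$
If $J<\ell(r)$, it is admissible by convexity. Otherwise
$$p=\begin{cases}
(1-\theta)P_{r^-}+(\theta-\frac12)P_r+\frac12(P_r+2\varphi_r)&\text{if }\theta\ge\frac12,\\[2pt]
(\frac12-\theta)P_{r^-}+\theta P_r+\frac12(P_{r^-}+2\varphi_{r^-})&\text{if }\theta<\frac12,
\end{cases}$$
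which is again a convex combination of admissible vectors. An object $A$ passes exactly when $p(A)>\frac12$. Both statements follow.

*Rule 2.* We first show that
$$A\text{ passes}\quad\Longrightarrow\quad u(A)>-\varepsilon\ \text{ and }\ b_j(A)>\varepsilon\text{ for all }j\ge\ell(r).\tag{3}$$
The first inequality holds because $\Gamma\ge0$. Let $j\ge\ell(r)$. By Lemma 5(a), $b_j(A)\ge u(A)>-\varepsilon$. If $b_j(A)\le\varepsilon$, then (2) gives
$$u(A)>\Gamma(A)-\varepsilon\ge\varepsilon\ge b_j(A),$$
a contradiction. This proves (3).

Suppose both vertices of a demand pass. By (3), $b_{\ell(r)}(s)+u(t)>0$ for both ways of naming them. This contradicts Lemma 5(d), and proves statement 2.

For statement 1, suppose that $A$ passes and $A\to B$. We claim that for every $j$,
$$W(b_j(B))-W(b_j(A))\le u(B)-u(A).$$

- For $j\ge\ell(r)$, (3) and Lemma 5(b) give $b_j(B)\ge b_j(A)>0$. So the left side is at most 0, while the right side is at least 0.
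- For $j<\ell(r)$, use Lemma 5(b), Lemma 5(c) and the fact that $W$ is 1-Lipschitz.

Averaging over $j$ gives $u(B)-\Gamma(B)\ge u(A)-\Gamma(A)$. Hence $B$ passes. ∎

### Coverage

**Lemma 7.** For an object $A$, put
$$m(A)=\sum_{r\preceq\operatorname{top}(A)}\bigl(\Pr[A\in Y_r^1]+\Pr[A\in Y_r^2]\bigr).$$
Then $m(v)=1+\varepsilon$ for every $v\in V$, and $m(S)\ge1+\varepsilon-2x_S$ for every $S\in\mathcal S$.

*Proof.* Put $e=P_{\operatorname{top}(A)}(A)-\frac12$. As $\theta$ runs from 0 to 1, the number $u_{r,\theta}(A)$ runs at constant speed through the interval
$$I_r=\bigl[P_{r^-}(A)-\tfrac12,\ P_r(A)-\tfrac12\bigr].$$
The length of $I_r$ is $q_r(A)$, which equals $\Pr[q_r(A)>\xi]$. The intervals $I_r$ with $r\preceq\operatorname{top}(A)$ tile $[-\frac12,e]$. Those with $\ell(r)\le j$ tile $[-\frac12,b_j(A)]$.

For Rule 1, equation (1) and the uniform marginals give
$$\Pr[A\in Y_r^1]=\int_{I_r}\Bigl(\mathbf 1[z>0]+\frac1L\sum_{j=\ell(r)}^{L-1}W'(z)\Bigr)dz .$$
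Summing over $r$ and using $W(-\frac12)=0$, we get
$$\sum_r\Pr[A\in Y_r^1]=e_++\frac1L\sum_{j=0}^{L-1}\int_{-1/2}^{b_j(A)}W'(z)\,dz=e_++\Gamma(A).$$

For Rule 2, the threshold $\Gamma(A)-\varepsilon$ lies in $(-\frac12,\frac12)$ and does not depend on $r$. So
$$\sum_r\Pr[A\in Y_r^2]=(e-\Gamma(A)+\varepsilon)_+ .$$

For a vertex we have $e=\frac12$, and the two sums add up to exactly $1+\varepsilon$. For $S\in\mathcal S$ we have $e=\frac12-x_S$, and they add up to at least $2e+\varepsilon=1+\varepsilon-2x_S$. ∎

## 5. Proof of Theorem 1

### Constructing a partition

For a nonempty connected set $C$ with top $r$, define
$$\mu(C)=\frac{\Pr[C_r^1=C]+\Pr[C_r^2=C]}{1+\varepsilon}.$$
By Lemmas 6 and 7, no set with $\mu(C)>0$ contains a demand pair, and
$$\sum_{C\ni v}\mu(C)=1\quad(v\in V),\qquad
\sum_{C\supseteq S}\mu(C)\ge1-\frac{2x_S}{1+\varepsilon}\quad(S\in\mathcal S).\tag{4}$$

Process the vertices in order of nondecreasing depth. Whenever the current vertex $r$ is not yet covered, choose a new part $C$ with top $r$, with probability proportional to $\mu(C)$. Any earlier part that meets $T_r$ would contain $r$, so the chosen parts are disjoint.

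We claim that each $C$ is chosen with probability exactly $\mu(C)$. Use induction on the depth of $r=\operatorname{top}(C)$, and let
$$\Lambda_r=\sum_{\operatorname{top}(C')=r}\mu(C').$$
By induction, disjointness and (4), the probability that $r$ is already covered when it is processed is
$$\sum_{C'\ni r,\ \operatorname{top}(C')\ne r}\mu(C')=1-\Lambda_r.$$
If $\Lambda_r=0$, then almost surely no part is started at $r$, and $\mu(C)=0$. Otherwise $C$ is chosen with probability $\Lambda_r\cdot\mu(C)/\Lambda_r=\mu(C)$. This proves the claim.

The procedure therefore produces a feasible partition. By (4), it splits $S$ with probability at most $2x_S/(1+\varepsilon)$. By Lemma 3, its expected cost is at most
$$\frac{2(1+\varepsilon/4)}{1+\varepsilon}\,\mathrm{OPT}\le(2-\varepsilon)\,\mathrm{OPT}.$$
Markov's inequality now gives
$$\Pr\bigl[\text{cost}\le(2-\varepsilon/2)\,\mathrm{OPT}\bigr]\ge\varepsilon/4.\tag{5}$$

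### Running time and precision

Let $n=|V|$. We do not need to compute $\mu$. To sample a part with top $r$, choose $i\in\{1,2\}$ uniformly, choose $\xi$ uniformly in $[0,q_r(r))$, and make the other draws of Rule $i$. Repeat until $r$ passes, and return $C_r^i$. This has the required distribution, because $C_r^i$ is nonempty exactly when $r$ passes and $\xi<q_r(r)$.

We have
$$u_{r,\theta}(r)=\tfrac12-(1-\theta)q_r(r)\ge\theta-\tfrac12.$$
So $r$ passes either rule whenever $\theta>\frac34$. A whole run therefore needs at most $4n$ trials in expectation.

The tests $u(v)+\varphi(v)>0$ involving a sampled perturbation require approximation. Every other test is either an exact rational comparison or a comparison of $\theta$ or $\xi$ with a known rational number. Polynomially many random bits decide those tests, except with exponentially small probability.

Let $\zeta>0$. We can compute $\varphi(v)$ to within $\zeta$, with failure probability at most $\zeta$, in time polynomial in the input size and $1/\zeta$. To do so, truncate the geometric series for $g$ and the binary expansions of the $\sigma_i$, and estimate $F_v$ from independent samples. The truncation error is controlled because $F_v$ is $H$-Lipschitz. The sampling error is controlled by Hoeffding's inequality.

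Given $\theta$, the variable $\varphi(v)$ is uniform on $[-\eta,\eta]$. So
$$\Pr\bigl[|u(v)+\varphi(v)|\le\zeta\bigr]\le\zeta/\eta.$$
A run makes at most $4n^2$ such tests in expectation. Choose $\zeta$ to be a sufficiently small inverse polynomial, and stop the run after polynomially many trials. The computed run then agrees with the ideal run except with probability at most $\varepsilon/8$.

By (5), a computed run returns a feasible partition of cost at most $(2-\varepsilon/2)\mathrm{OPT}$ with probability at least $\varepsilon/8$. Perform $\lceil8n/\varepsilon\rceil$ independent runs and return the cheapest feasible result. If there is none, return the partition into singletons. The probability that all runs fail is at most $e^{-n}$. This proves Theorem 1. ∎

## 6. Proof of Corollary 2

Both reductions below produce at most $2k$ terminals.

**Edge weights, node weights and penalties.** Put the following sets in $\mathcal S$.

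- For each edge, its two endpoints, with the weight of the edge.
- For each node $v$, its closed neighborhood in the original tree, with the weight of $v$. This set is split exactly when an original edge at $v$ is cut.
- For each demand with $\pi_i<\infty$, attach a new leaf $s_i'$ to $s_i$ and include $\{s_i,s_i'\}$ with weight $\pi_i$. Replace the demand by $\{s_i',t_i\}$.

The last item is the usual pendant-edge treatment of penalties; compare [6].

An original solution extends to a feasible solution of the same cost by cutting the new edges of its unseparated pairs. Conversely, restrict a feasible solution of the new instance to the original edges. Every pair left unseparated had its new edge cut, so the cost does not increase. Theorem 1 now gives the first three rows of the table.

**Chordal graphs.** In vertex multicut we delete a minimum-weight set of vertices from a graph $G$ so that no demand pair remains connected. Terminals may be deleted. Undeletable vertices can be modeled by sufficiently large weights.

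If $G$ is chordal, we can compute a tree $T$ and connected sets $S_v\subseteq V(T)$, for $v\in V(G)$, such that distinct vertices are adjacent exactly when their sets intersect [8]. Give $S_v$ the weight of $v$. For each terminal $s$, attach a new leaf $s'$ to a node of $S_s$, and add $s'$ to $S_s$ only. Replace each demand $\{s,t\}$ by $\{s',t'\}$.

Given a feasible partition, delete the vertices $v$ for which $S_v$ is split. This has the same cost. Suppose an $s$–$t$ path survived for some demand. The sets along that path are unsplit, and consecutive ones intersect. So they all lie in one part, which then contains both $s'$ and $t'$. This is a contradiction.

Conversely, let $R$ be a vertex multicut. Cut every tree edge that lies in no $S_v$ with $v\notin R$. Only sets $S_v$ with $v\in R$ can be split, so the cost is at most the weight of $R$.

Suppose the tree path from $s'$ to $t'$ survived for some demand. Each of its edges lies in some $S_v$ with $v\notin R$. Consecutive edges give equal or adjacent vertices of $G$. The first edge lies only in $S_s$, and the last lies only in $S_t$. We obtain an $s$–$t$ walk in $G-R$, a contradiction.

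The reduction thus preserves the optimum and the approximation ratio. Forests are chordal, so this gives the last two rows of the table. ∎

## 7. A remark on the relaxation of [6]

Our proof uses neither the relaxation nor the analysis of [6]. It therefore also gives an independent proof, with a randomized algorithm, of the factor 2 stated there.

This matters because the analysis in the arXiv version of [6] proves too much. On a path rooted at an endpoint, its Lemma 6(ii) and the proof of its Theorem 2 would show that its relaxation is exact. But take an $n$-vertex path with unit node weights, zero edge weights, and all pairs at distance three as demands. Setting its variables $y(C,e)$ to $1/2$ on the first and last edge of each demand path $C$ gives value at most $n/2$.

In any multicut of this instance, the nodes incident with cut edges occur in runs of length at least two. Moreover, of any two adjacent internal nodes, at least one is incident with a cut edge. So the optimum is at least $2n/3-O(1)$.

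## References

1. A. Agrawal, D. Lokshtanov, P. Misra, S. Saurabh, M. Zehavi. Polylogarithmic approximation algorithms for weighted-$\mathcal F$-deletion problems. arXiv:1707.04908.
2. S. Arora, J. R. Lee, A. Naor. Euclidean distortion and the sparsest cut. *J. Amer. Math. Soc.* 21 (2008). arXiv:math/0508154.
3. S. Arora, S. Rao, U. Vazirani. Expander flows, geometric embeddings and graph partitioning. *J. ACM* 56 (2009).
4. S. Atalig, M. Chrobak, P. Kolman, C. Mathieu, H. R. Tiwary. Algorithms for connected multicuts of weighted trees. arXiv:2610.24886.
5. V. Blažej, P. Choudhary, D. Knop, J. M. Křišťan, O. Suchý, T. Valla. Constant factor approximation for tracking paths and fault tolerant feedback vertex set. arXiv:2108.01430, Lemmas 1 and 2.
6. T. Fukunaga. Covering problems in edge- and node-weighted graphs. arXiv:1404.4123.
7. N. Garg, V. V. Vazirani, M. Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. *Algorithmica* 18 (1997).
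8. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory Ser. B* 16 (1974).
9. D. Golovin, V. Nagarajan, M. Singh. Approximating the $k$-multicut problem. *SODA* 2006.
10. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
11. G. Karakostas. A better approximation ratio for the vertex cover problem. *ACM Trans. Algorithms* 5 (2009).
12. S. Khot, O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *J. Comput. System Sci.* 74 (2008).
13. A. Levin, D. Segev. Partial multicuts in trees. *Theoret. Comput. Sci.* 369 (2006).
14. OpenAI. The factor-two hardness threshold for vertex cover. Preprint, September 2026, github.com/openai/math.
15. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.* 26 (1983).
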